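\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mode}{\operatorname{mode}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\bf Is the mode indirectly elicitable relative to unimodal distributions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A functional is indirectly elicitable if it can be computed from a vector which uniquely minimizes an expected score. \citet{HMF2022} showed that the mode of a unimodal density is not itself such a minimizer. We prove that it cannot be computed from one either, in any finite dimension, provided that the vector is continuous in the distribution or the expected score is lower semicontinuous on a $\sigma$-compact set of forecasts. These conditions cannot be omitted, and no identifiability is assumed. The result holds for every class containing the small smooth perturbations of one density with a nondegenerate mode, such as the strongly log-concave densities near a Gaussian. Relative to the same classes, the mode is neither elicitable from any finite number of observations nor indirectly identifiable.
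\end{abstract}

\noindent
\textit{MSC2020 classes:} 62C99; 62F07; 62F10

\section{Introduction}
Let $\F$ be a class of probability densities on $\R$, each of which attains its maximum at a single point, its mode. Forecasts with values in a set $A\subseteq\R^k$ are evaluated by a scoring function $s\colon A\times\R\to\R$. We require that $s(x,\cdot)$ is measurable and that the expected score
\[
S(x,f)=\int s(x,y)f(y)\dd y
\]
converges absolutely for all $x\in A$ and $f\in\F$. The score \emph{elicits} a functional $\Gamma\colon\F\to A$ if $\Gamma(f)$ is the unique minimizer of $S(\cdot,f)$ for every $f\in\F$. Such scores are the basis of forecast comparison and of $M$-estimation; see \citet{Gneiting2011}.

Several functionals which are not elicitable become so once they are reported together with other quantities. The variance can be paired with the mean, and the expected shortfall with a quantile \citep{FisslerZiegel2016}. In general, $T$ is \emph{indirectly elicitable} if $T=\psi\circ\Gamma$ for an elicitable $\Gamma$ and an arbitrary link $\psi$. The least possible dimension $k$ is the elicitation complexity of $T$ \citep{Lambert2008,FrongilloKash2021}. Some restriction on $\Gamma$ or $s$ is needed here, since a single real number can encode a whole distribution. The customary one is \emph{identifiability}: each level set of $\Gamma$ is to be described by finitely many moment equations $\int v(x,y)f(y)\dd y=0$.

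\citet{Heinrich2014} proved that the mode is not elicitable relative to the class of all Lebesgue densities. \citet{DearbornFrongillo2020} proved that it is not a function of any finite-dimensional identifiable $\Gamma$, already on Gaussian mixtures. Their argument changes the heights of separate bumps and thus needs densities with many local maxima. They asked what happens for densities with one local maximum, and for intermediate functionals which are not identifiable, among them those elicited by convex scores. For the class $\F_0$ of continuous densities with one local maximum, \citet{HMF2022} ruled out direct elicitation and direct identification. To our knowledge, the indirect problem has remained open for $\F_0$.

Identifiability is a real restriction in this problem. The midpoint $x$ of the modal interval of length $2\delta$ is elicited by $\mathds 1\{|x-y|>\delta\}$. On smooth unimodal densities it is characterized by $f(x-\delta)=f(x+\delta)$, which is not a moment equation. Thus scores can impose conditions on point values of a density. The question is whether finitely many auxiliary forecasts allow them to impose the condition $f'(x)=0$.

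Theorem~\ref{main} shows that they do not. It applies to all continuous elicitable functionals, and to all functionals elicited on $\R^k$ by a lower semicontinuous expected score. Proposition~\ref{sharp} shows that its hypotheses cannot be omitted. The theorem is also local. The proof of \citet{HMF2022} needs densities which approach uniform ones, whereas we only use small smooth perturbations of one fixed density. Section~\ref{sec:multi} treats scores with several observations, and Section~\ref{sec:ident} treats identifiable functionals and convex scores.

Two steps of the proof have close predecessors. Lemma~\ref{steps} adapts the argument of \citet{HMF2022} to step functions. Inequality \eqref{key} is a version of an estimate which \citet{Jia2026} used to determine the identifiable elicitation complexity of central moments. There, identifiability makes each level set a full affine section of the domain. We have to work without this structure, and in infinite dimensions.

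\section{Indirect elicitability results}\label{sec:main}
We say that a density $f_0$ has a \emph{regular mode} $m_0$ if $f_0$ is smooth near $m_0$, $f_0''(m_0)<0$, and $\sup_{|y-m_0|\ge\delta}f_0(y)<f_0(m_0)$ for all $\delta>0$. Let $C_I^\infty$ denote the smooth functions on $\R$ with support in $I$. We call $\F$ \emph{locally rich} if there are such an $f_0$, a compact interval $I$ with $m_0$ in its interior, $r\in\N$ and $\varepsilon>0$ such that
\begin{equation}\label{rich}
\frac{f_0+g}{\int (f_0+g)}\in\F\qquad\text{for all }g\in C_I^\infty\text{ with }\max_{0\le j\le r}\sup|g^{(j)}|<\varepsilon .
\end{equation}
The class $\F_0$ is locally rich. So is, for each $\delta\in(0,1)$, the much smaller class of smooth densities with $|(\log f)''+1|\le\delta$.

\begin{theorem}\label{main}
Let $\F$ be locally rich, let $k\in\N$ and $A\subseteq\R^k$, and let $s$ elicit $\Gamma\colon\F\to A$. Assume one of the following conditions.
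\begin{enumerate}[(a)]
\item Whenever the convex hull of $f_1,\dots,f_j$ lies in $\F$, the map $\theta\mapsto\Gamma(\sum_i\theta_if_i)$ is continuous on the unit simplex.
\item The set $A$ is $\sigma$-compact, and $S(\cdot,f)$ is lower semicontinuous for all $f\in\F$.
\end{enumerate}
Then there are $f,\tilde f\in\F$ with $\Gamma(f)=\Gamma(\tilde f)$ and $\mode(f)\ne\mode(\tilde f)$.
\end{theorem}

Hence the mode has infinite elicitation complexity relative to unimodal, and even to strongly log-concave, densities. Condition (a) asks nothing of the score. Condition (b) asks nothing of $\Gamma$, and every open or closed $A$ is $\sigma$-compact. Since the mode satisfies (a) on the densities \eqref{rich} for suitable $I,r,\varepsilon$, the choice $\Gamma=\mode$ recovers Theorem~1 of \citet{HMF2022}.

We use the following notation for the rest of the paper. After shrinking $I$ and $\varepsilon$ and increasing $r$, we may assume that every $f=f_0+g$ as in \eqref{rich} is smooth near $I$, satisfies $f>0$ and $f''<0$ on $I$, and has its mode $M(f)$ in the interior of $I$. Then $M(f)$ is the only zero of $f'$ in $I$. It is convenient to drop the normalization. Let
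\[
X=\R f_0\oplus C_I^\infty,\qquad V_0=\{c(f_0+g):c>0,\ g\text{ as in \eqref{rich}}\}.
\]
With uniform convergence of all derivatives on $C_I^\infty$, the space $X$ is a separable Fr\'echet space and $V_0$ is an open convex cone. We extend $\Gamma$ and $M$ to $V_0$ by scale invariance; $M$ is continuous.

Let $\|h\|$ be the least $c$ with $|h|\le cf_0$. This is a continuous norm on $X$, and
\[
|S(x,h)|\le N(x)\|h\|,\qquad N(x):=\int|s(x,y)|f_0(y)\dd y<\infty .
\]
For $y$ in the interior of $I$, let $Z_y$ be the space of all $h\in X$ which are constant near $y$. Flattening a function on a short interval changes it little in $\|\cdot\|$, so
\begin{equation}\label{dense}
Z_y\text{ is dense in }(X,\|\cdot\|).
\end{equation}

The proof studies the tangents of the Bayes risk $G(f)=\min_xS(x,f)$, which is concave and positively homogeneous on $V_0$. We move the mode while keeping finitely many slopes of the tangent fixed. Any two of the resulting tangents agree on all functions which are constant between the two modes (Lemma~\ref{invariance}). If the tangents are given by integrable functions, this forces them to coincide (Lemma~\ref{steps}). The main difficulty is that $G$ may have kinks, where a tangent need not come from the score and may have atoms. Lemmas~\ref{small} and~\ref{selection} choose the slopes so that this does not happen.

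We begin by passing to an open set on which the problem is uniformly bounded.

\begin{lemma}\label{baire}
There are a nonempty open convex set $V\subseteq V_0$ and $L<\infty$ such that $|G(f)-G(\tilde f)|\le L\|f-\tilde f\|$ on $V$, and $\Gamma$ is continuous on $V\cap Y$ for each finite-dimensional subspace $Y\subset X$.
\end{lemma}
\begin{proof}
In case (a) put $A_j=A$. In case (b) let $A_j$ be compact sets increasing to $A$. The sets $Q_j=\{f\in V_0:N(\Gamma(f))\le j,\ \Gamma(f)\in A_j\}$ cover $V_0$. By Baire's theorem, some $Q_L$ is dense in a nonempty open convex set $V$. For $f,\tilde f\in V$ choose $f_j\in Q_L\cap V$ with $f_j\to f$. Then
\[
G(\tilde f)\le S(\Gamma(f_j),\tilde f)\le G(f_j)+L\|\tilde f-f_j\|\le S(\Gamma(f),f_j)+L\|\tilde f-f_j\| ,
\]
and the right-hand side tends to $G(f)+L\|\tilde f-f\|$.

In case (a), continuity follows because each point of $V\cap Y$ has a simplex in $V\cap Y$ as a neighbourhood. In case (b), let $f_j\to f$ in $V$ with $\Gamma(f_j)\in A_L$. If $x$ is a limit point of $\Gamma(f_j)$, then, along a subsequence,
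\[
S(x,f)\le\liminf_j S(\Gamma(f_j),f)\le\lim_j\big(G(f_j)+N_j\|f-f_j\|\big)=G(f).
\]
Here $N_j$ is the norm of $S(\Gamma(f_j),\cdot)$ on $(X,\|\cdot\|)$. It is at most $L$, because this functional majorizes the $L$-Lipschitz function $G$ and equals it at the interior point $f_j$. Hence $x=\Gamma(f)$. Taking $f_j\in Q_L$ shows $\Gamma(V)\subseteq A_L$, and the same argument then shows that $\Gamma$ is continuous on $V$.
\end{proof}

A \emph{tangent at} $f\in V$ is a linear functional $\ell$ on $X$ with $\ell\ge G$ on $V_0$ and $\ell(f)=G(f)$. An example is $\ell_f:=S(\Gamma(f),\cdot)$. By Lemma~\ref{baire}, every tangent satisfies $|\ell(h)|\le L\|h\|$. As $X$ is separable, a diagonal argument gives the following compactness property:
\begin{equation}\label{compact}
\parbox{0.82\textwidth}{if $\ell_j$ is a tangent at $f_j$ and $f_j\to f\in V$, then a subsequence of $\ell_j$ converges pointwise to a tangent at $f$.}
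\end{equation}
For $f\in V$ we define the level set and its two-sided directions by
\begin{align*}
C(f)&=\{\tilde f\in V:\Gamma(\tilde f)=\Gamma(f)\},\\
W(f)&=\{w\in X:f\pm\rho w\in C(f)\text{ for some }\rho>0\}.
\end{align*}
The first two parts of the next lemma are standard; compare \citet{Osband1985} and \citet{FrongilloKash2021}.

\begin{lemma}\label{levels}
\begin{enumerate}[(i)]
\item Two points of $V$ have a common tangent if and only if they lie in the same level set. This relation is closed in $V\times V$.
\item $C(f)$ is convex and $W(f)$ is a linear space. If $f\pm\rho w\in C(f)$, then every tangent at $f$ is a tangent at $f\pm\rho w$.
\item If $E\subset X$ is a subspace with $E\cap W(f)=\{0\}$, then $\dim E\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Uniqueness of the minimizer gives $C(f)=\{\tilde f\in V:\ell_f(\tilde f)=G(\tilde f)\}$. This set is convex, so $W(f)$ is a linear space. Let $\ell$ be a tangent at $f$ and $\tilde f$, and let $\bar f$ be their midpoint. Then
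\[
G(\bar f)\le\ell(\bar f)=\tfrac12\big(G(f)+G(\tilde f)\big)\le\tfrac12\big(\ell_{\bar f}(f)+\ell_{\bar f}(\tilde f)\big)=G(\bar f),
\]
so $f,\tilde f\in C(\bar f)$. Closedness follows from \eqref{compact}. If $f\pm\rho w\in C(f)$ and $\ell$ is a tangent at $f$, the two nonnegative numbers $(\ell-G)(f\pm\rho w)$ add up to zero. This proves (i) and (ii).

The Borsuk--Ulam theorem states that a continuous map from the sphere $\mathbb S^k$ to $\R^k$ takes the same value at two antipodal points. Thus every $(k+1)$-dimensional subspace contains a small $w\ne0$ with $\Gamma(f+w)=\Gamma(f-w)$. By convexity of the level sets, $w\in W(f)$.
\end{proof}

We now choose the directions in which slopes will be prescribed. Consider all pairs consisting of a point $f\in V$ and a subspace $E\subseteq Z_{M(f)}$ with $E\cap W(f)=\{0\}$. By Lemma~\ref{levels}(iii), we can fix a pair $(f_1,E)$ for which $d=\dim E$ is maximal.

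Choose an open interval $J\ni M(f_1)$, with closure in the interior of $I$, on which all elements of $E$ are constant. Choose $e\in X$ with $e'=1$ on $J$. Give $E$ an inner product. For a small closed ball $B\subseteq E$ around $0$ and a small $t_0>0$, the sets
\[
K_t=f_1+te+B,\qquad |t|\le t_0,
\]
lie in $V$ and all their elements have their mode in $J$. On $K_t$ the mode is then the solution $m(t)$ of $f_1'(m(t))=-t$. The function $m$ is continuous and strictly increasing. We write $\partial K_t=f_1+te+\partial B$, which is empty if $d=0$. Maximality of $d$ implies
\begin{equation}\label{maximal}
f\in K_t,\quad E\cap W(f)=\{0\}\quad\Longrightarrow\quad Z_{m(t)}\subseteq E+W(f),
\end{equation}
since otherwise $E$ could be enlarged at $f$.

\begin{lemma}\label{small}
There is an $f_2\in K_0$ with $C(f_2)\cap\partial K_0=\emptyset$.
\end{lemma}
\begin{proof}
For $b\in B$ put $C_b=\{z\in B:f_1+z\in C(f_1+b)\}$. These sets are compact and convex, and $b\mapsto C_b$ has a closed graph. Suppose that every $C_b$ meets $\partial B$. As $E\cap W(f_1)=\{0\}$, the origin is an extreme point of $C_0$. It therefore lies outside the compact convex hull of $C_0\cap\partial B$, and there is a linear form $q$ on $E$ with $q>1$ on $C_0\cap\partial B$.

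Let $\Sigma$ be a sufficiently small sphere around $0$ in $E$. For $b\in\Sigma$ we have $q(b)<1$, and $q>1$ on $C_b\cap\partial B$. Hence $\Phi(b)=C_b\cap\{q=1\}$ is nonempty, compact and convex. Moreover $\Phi(b)\cap\Phi(-b)=\emptyset$, since otherwise $b\in W(f_1)$. So there is a $v\in\ker q$ with
\[
\langle v,z-\tilde z\rangle>0\qquad\text{for all }z\in\Phi(b),\ \tilde z\in\Phi(-b).
\]
Since $\Phi$ has a closed graph, the same $v$ works in a neighbourhood of $b$. A partition of unity yields a continuous $v\colon\Sigma\to\ker q$ with this property at every $b$. Then $\langle v(b)-v(-b),z-\tilde z\rangle>0$, so $v(b)\ne v(-b)$ for all $b$. This contradicts the Borsuk--Ulam theorem, as $\Sigma$ and $\ker q$ both have dimension $d-1$.
\end{proof}

For $p$ in the dual space $E^*$, let $K(t,p)$ be the set of maximizers of $G(f)-p(f-f_1-te)$ over $f\in K_t$. It is nonempty, compact and convex, and $(t,p)\mapsto K(t,p)$ has a closed graph. If $\ell$ is a tangent at some point of $K_t$ and $\ell|_E=p$, then $K(t,p)$ is exactly the set of points of $K_t$ at which $\ell$ is a tangent.

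By \eqref{compact}, the set $\Pi=\{\ell|_E:\ell\text{ is a tangent at }f_2\}$ is compact. For $p\in\Pi$, Lemma~\ref{levels}(i) gives $K(0,p)\subseteq C(f_2)$, so $K(0,p)$ misses $\partial K_0$. We can therefore decrease $t_0$ and find a compact neighbourhood $D$ of $\Pi$ such that
\[
K(t,p)\cap\partial K_t=\emptyset\qquad\text{for all }|t|\le t_0,\ p\in D.
\]
From now on $(t,p)$ ranges over $[-t_0,t_0]\times D$.

\begin{lemma}\label{tangents}
There is exactly one functional $\ell_{t,p}$ which is a tangent at some point of $K_t$ and restricts to $p$ on $E$. For every $h\in X$, the value $\ell_{t,p}(h)$ is continuous in $(t,p)$. Every extreme point $f$ of $K(t,p)$ satisfies $Z_{m(t)}\subseteq E+W(f)$.
\end{lemma}
\begin{proof}
Let $f$ be an extreme point of $K(t,p)$. The directional derivative $\mathrm dG(f;\cdot)$ is finite and superlinear on $X$. Since $f\notin\partial K_t$, we have $p\ge\mathrm dG(f;\cdot)$ on $E$. By the Hahn--Banach theorem, $p$ extends to a linear functional $\ell\ge\mathrm dG(f;\cdot)$ on $X$. Homogeneity gives $\mathrm dG(f;\pm f)=\pm G(f)$, so $\ell(f)=G(f)$. Concavity then gives $\ell\ge G$ on $V_0$. This proves existence.

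If $w\in E\cap W(f)$, then $f\pm\rho w\in K(t,p)$ for small $\rho$ by Lemma~\ref{levels}(ii), so $w=0$. Now \eqref{maximal} gives the last claim. Any two functionals as in the statement are tangents at $f$, so they agree on $W(f)$ by Lemma~\ref{levels}(ii). They also agree on $E$, hence on $Z_{m(t)}$, and hence on $X$ by \eqref{dense}. Continuity follows from uniqueness and \eqref{compact}.
\end{proof}

The next two lemmas rest on one inequality. Let $f\in K(t,p)$, $\tilde f\in K(\tilde t,\tilde p)$ and $f\pm\rho w\in C(f)$, and put $\Delta=\ell_{\tilde t,\tilde p}-\ell_{t,p}$. Then $\Delta(f\pm\rho w)\ge0\ge\Delta(\tilde f)$, and therefore
\begin{equation}\label{key}
\rho\,|\Delta(w)|\le\Delta(f)\le\Delta(f-\tilde f).
\end{equation}

\begin{lemma}\label{invariance}
If $t_1<t_2$ and $h\in X$ is constant on a neighbourhood of $[m(t_1),m(t_2)]$, then $\ell_{t_1,p}(h)=\ell_{t_2,p}(h)$ for all $p\in D$.
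\end{lemma}
\begin{proof}
Fix $t\in[t_1,t_2]$ and an extreme point $f$ of $K(t,p)$. Write $h=b+w$ with $b\in E$ and $w\in W(f)$. The functional $\Delta=\ell_{\tilde t,p}-\ell_{t,p}$ vanishes on $E$, so \eqref{key} gives
\[
\rho\,|\Delta(h)|=\rho\,|\Delta(w)|\le(t-\tilde t)\,\Delta(e).
\]
Here $\rho$ does not depend on $\tilde t$, and $\Delta(e)\to0$ as $\tilde t\to t$. Thus $t\mapsto\ell_{t,p}(h)$ has derivative zero at every point of $[t_1,t_2]$.
\end{proof}

We now find one value of $p$ for which all these tangents come from the score.

\begin{lemma}\label{selection}
After decreasing $t_0$, there is a $p_*\in D$ such that $\ell_{t,p_*}=S(\Gamma(f),\cdot)$ for all $|t|\le t_0$ and all $f\in K(t,p_*)$.
\end{lemma}
\begin{proof}
For $d=0$ this is the uniqueness in Lemma~\ref{tangents}, so let $d\ge1$. We have $\ell_{0,p}(f_2)\ge G(f_2)$, with equality exactly for $p\in\Pi$. Consequently
\[
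\min_{p\in\partial D}\ell_{0,p}(h)>\min_{p\in D}\ell_{0,p}(h)
\]
for $h=f_2$. Since all tangents have norm at most $L$, this also holds whenever $\|h-f_2\|$ is small. By \eqref{dense}, it holds for $h=h_1+b$ with some fixed $h_1\in Z_{m(0)}$ and all small $b\in E$.

The concave function $b\mapsto\min_{p\in D}\{\ell_{0,p}(h_1)+p(b)\}$ is differentiable almost everywhere. At a point of differentiability, every minimizing $p$ equals its gradient. We thus obtain an $h_*\in Z_{m(0)}$ such that $p\mapsto\ell_{0,p}(h_*)$ has a unique minimizer $p_*$, and $p_*$ lies in the interior of $D$. Decrease $t_0$ so that $h_*$ is constant near $[m(-t_0),m(t_0)]$. By Lemma~\ref{invariance},
\begin{equation}\label{minimum}
\ell_{t,p}(h_*)>\ell_{t,p_*}(h_*)\qquad\text{for all }|t|\le t_0,\ p\in D\setminus\{p_*\}.
\end{equation}

Fix $t$. The functional $\Gamma$ is constant on $K(t,p_*)$ by Lemma~\ref{levels}(i), so it suffices to treat an extreme point $f$ of this set. Put $\lambda=\ell_f-\ell_{t,p_*}$ and $v=\lambda|_E$. By Lemma~\ref{levels}, $\lambda$ vanishes on $K(t,p_*)$ and on $W(f)$.

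Suppose that $v\ne0$. For small $\tau>0$, the functional $\ell_{t,p_*}+\tau\lambda$ is a tangent at $f$, and so it equals $\ell_{t,p_*+\tau v}$. Hence $\lambda(h_*)>0$ by \eqref{minimum}. We now move in the opposite direction. Put $\Delta_\tau=\ell_{t,p_*-\tau v}-\ell_{t,p_*}$, and write $h_*=b+w$ with $b\in E$ and $w\in W(f)$. Then $\Delta_\tau(b)=-\tau\lambda(b)=-\tau\lambda(h_*)$. For $f_\tau\in K(t,p_*-\tau v)$, inequality \eqref{key} gives
\[
\rho\,|\Delta_\tau(w)|\le\Delta_\tau(f-f_\tau)=\tau\lambda(f_\tau)=o(\tau),
\]
because all limit points of $f_\tau$ as $\tau\downarrow0$ lie in $K(t,p_*)$. Thus $\Delta_\tau(h_*)<0$ for small $\tau$, contradicting \eqref{minimum}. We conclude that $v=0$, and Lemma~\ref{tangents} yields $\ell_f=\ell_{t,p_*}$.
\end{proof}

The last lemma uses that scores are integrable functions. It would be false for point masses.

\begin{lemma}\label{steps}
Let $[\alpha,\beta]$ lie in the interior of $I$, and let $x_y\in A$ for $y\in[\alpha,\beta]$. Suppose that $S(x_y,h)=S(x_z,h)$ whenever $y<z$ and $h\in X$ is constant on a neighbourhood of $[y,z]$. Then $S(x_\alpha,h)=S(x_\beta,h)$ for all $h\in X$.
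\end{lemma}
\begin{proof}
Fix $h\in X$ and a partition $\alpha=y_0<\dots<y_j=\beta$. Let $\bar h$ equal $h(y_i)$ on $[y_i,y_{i+1})$ for $0\le i<j$, and $h$ elsewhere. For fixed $i$, the function $\bar h$ is the almost everywhere limit of a $\|\cdot\|$-bounded sequence in $X$ whose members are constant near $[y_i,y_{i+1}]$. To construct one, extend the value $h(y_i)$ to $[y_i-2\rho,y_{i+1}+2\rho]$, mollify at scale $\rho$, and glue the result to $h$ by a fixed cutoff in $C_I^\infty$ which equals one near $[\alpha,\beta]$.

Dominated convergence gives $S(x_{y_i},\bar h)=S(x_{y_{i+1}},\bar h)$ for every $i$. Hence $S(x_\alpha,\bar h)=S(x_\beta,\bar h)$. Let the mesh tend to zero and apply dominated convergence once more.
\end{proof}

For $y=m(t)$, let $x_y$ be the value of $\Gamma$ on $K(t,p_*)$. By Lemmas~\ref{invariance} and~\ref{selection}, these forecasts satisfy the hypothesis of Lemma~\ref{steps} with $\alpha=m(-t_0)$ and $\beta=m(t_0)$. So $x_\alpha$ and $x_\beta$ have the same expected score under every element of $V_0$, and uniqueness of the minimizer forces $x_\alpha=x_\beta$. After normalization, any $f\in K(-t_0,p_*)$ and $\tilde f\in K(t_0,p_*)$ are densities in $\F$ with the same value of $\Gamma$ and with modes $\alpha\ne\beta$. This completes the proof of Theorem~\ref{main}. \qed

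\medskip
We close this section by discussing the hypotheses. Some richness of $\F$ is necessary, even for infinite-dimensional classes. If the Fourier transform of $f$ is supported in $[-1,1]$, and that of a real Schwartz function $\kappa$ equals one there, then $s(x,y)=-\kappa(x-y)$ gives $S(x,f)=-f(x)$ and elicits the mode. The remaining hypotheses are dealt with by an explicit form of the coding remark of \citet{FrongilloKash2021}.

\begin{proposition}\label{sharp}
There are a compact set $A\subset\R$, a Borel set $A_0\subset A$ and a bounded Borel score $s\colon A\times\R\to\R$ such that, for every density $f$, the function $S(\cdot,f)$ is continuous, each of its minimizers determines the distribution, and exactly one of its minimizers lies in $A_0$.
\end{proposition}
\begin{proof}
Let $A$ be the Cantor set of all $x=\sum_{j\ge1}2b_j(x)3^{-j}$ with $b_j(x)\in\{0,1\}$. Enumerate the pairs $(z_j,r_j)$ in $\mathbb Q\times(\mathbb Q\cap(0,1))$, and put
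\[
s(x,y)=\sum_{j\ge1}2^{-j}b_j(x)\big(r_j-\mathds 1\{y\le z_j\}\big).
\]
The $b_j$ are continuous on $A$, and so is $S(\cdot,f)$. Let $F$ be the distribution function of $f$. A point $x$ is a minimizer if and only if $b_j(x)=1$ whenever $r_j<F(z_j)$, and $b_j(x)=0$ whenever $r_j>F(z_j)$. For such $x$ and rational $z$, the number $F_x(z):=\sup\{r_j:z_j=z,\ b_j(x)=1\}$ equals $F(z)$, where $\sup\emptyset=0$. Finally, take $A_0=\{x:b_j(x)=\mathds 1\{r_j<F_x(z_j)\}\text{ for all }j\}$.
\end{proof}

Thus Theorem~\ref{main} fails already for $k=1$ if we omit from (b) the uniqueness of the minimizer (use $s$ on $A$), the $\sigma$-compactness (use $s$ on $A_0$), or the semicontinuity (use $s+\mathds 1\{x\notin A_0\}$ on $A$). The last two examples also show that (a) cannot be omitted without replacement.

\section{Multi-observation results}\label{sec:multi}
A second way around non-elicitability, due to \citet{CFMW2017}, is to score a forecast against $n$ independent observations. The variance, for instance, is elicitable with $n=2$. For $s\colon A\times\R^n\to\R$, which we may take to be symmetric in the observations, write
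\[
S(x;h_1,\dots,h_n)=\int s(x,y)\prod_{i=1}^nh_i(y_i)\dd y,\qquad S(x,h)=S(x;h,\dots,h).
\]
As before, $S(x,f)$ is to converge absolutely for $f\in\F$, and elicitation means unique minimization of $S(\cdot,f)$. With $N(x)=\int|s(x,y)|\prod_if_0(y_i)\dd y$ we have $|S(x;h_1,\dots,h_n)|\le N(x)\prod_i\|h_i\|$. Lemma~\ref{steps} remains valid with the same proof. The next theorem needs no regularity of the score.

\begin{theorem}\label{multi}
Let $\F$ be locally rich and $n\in\N$. No score with $n$ observations elicits the mode relative to $\F$.
\end{theorem}
\begin{proof}
Assume that $s$ does. Choose $e\in X$ with $e'=1$ near $m_0$. For small $t$, the function $\varphi_t=f_0+te$ lies in $V_0$, and its mode $m(t)$ is continuous and strictly increasing. By Baire's theorem, there are $L<\infty$ and a nondegenerate compact interval $T$ of such $t$ in which $\{t:N(m(t))\le L\}$ is dense.

Let $t_1<t_2$ in $T$, and let $h\in X$ be constant near $[m(t_1),m(t_2)]$. If $\eta>0$ is small, then $\varphi_t+\theta h$ lies in $V_0$ and has mode $m(t)$ for all $t\in[t_1,t_2]$ and $\theta\in\{0,\eta,\dots,n\eta\}$. Hence
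\[
R(t,\theta):=S(m(t),\varphi_t+\theta h)=\min_{u\in[t_1,t_2]}S(m(u),\varphi_t+\theta h).
\]
For a dense set of $u$, the functions under the minimum are Lipschitz in $t$ with a common constant. The first part of the proof of Lemma~\ref{baire} then shows that $R(\cdot,\theta)$ is Lipschitz. Wherever it is differentiable in $(t_1,t_2)$, its derivative is that of the polynomial touching it from above:
\[
\partial_tR(t,\theta)=nS(m(t);e,\varphi_t+\theta h,\dots,\varphi_t+\theta h).
\]
The right-hand side has degree at most $n-1$ in $\theta$. So the $n$th difference of $R$ in $\theta$ with step $\eta$ is Lipschitz in $t$ and has derivative zero almost everywhere. This difference equals $n!\,\eta^nS(m(t),h)$, and we obtain $S(m(t_1),h)=S(m(t_2),h)$.

By Lemma~\ref{steps} with $x_y=y$, the two endpoints of $m(T)$ have the same expected score on all of $X$. This contradicts the uniqueness of the minimizer.
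\end{proof}

One may also allow auxiliary forecasts and several observations together. Level sets are then no longer convex, and we do not know whether Theorem~\ref{main} remains true under (a) or (b) alone. It does under the usual second-order condition of $M$-estimation.

\begin{theorem}\label{both}
Let $\F$ be locally rich, let $k,n\in\N$, and let $A\subseteq\R^k$ be open. Suppose that a score with $n$ observations elicits $\Gamma\colon\F\to A$, and that each $S(\cdot,f)$, $f\in\F$, is twice continuously differentiable with positive definite Hessian at $\Gamma(f)$. Then the mode is not a function of $\Gamma$.
\end{theorem}
\begin{proof}
Assume that it is. By polynomial interpolation, each $S(\cdot\,;h_1,\dots,h_n)$ with $h_i\in X$ is a finite linear combination of functions $S(\cdot,f)$ with $f\in V_0$. Thus $S$ is $C^2$ on $A\times Y$ for every finite-dimensional subspace $Y\subset X$.

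Baire's theorem gives an open set $V\subseteq V_0$, a dense subset $Q\subseteq V$ and $L<\infty$ such that $N\le L$ on $\Gamma(Q)$ and the closure $A_1$ of $\Gamma(Q)$ is a compact subset of $A$. By continuity in $x$,
\begin{equation}\label{bound}
|S(x;h_1,\dots,h_n)|\le L\prod_i\|h_i\|\qquad\text{for all }x\in A_1 .
\end{equation}
Let $f_j\to f$ in $V$ and $\Gamma(f_j)\to x$ in $A_1$. Then $S(x,f)=\lim_jS(\Gamma(f_j),f_j)\le\lim_jS(\Gamma(f),f_j)=S(\Gamma(f),f)$, so $x=\Gamma(f)$. Hence $\Gamma(V)\subseteq A_1$ and $\Gamma$ is continuous on $V$.

Let $H_f$ be the Hessian of $S(\cdot,f)$ at $x=\Gamma(f)$, and put $U_fh=n\nabla_xS(x;h,f,\dots,f)$ at the same point. By the implicit function theorem, $\Gamma$ is $C^1$ on each $V\cap Y$, with derivative $-H_f^{-1}U_f$. Choose $f_1\in V$ for which $U_{f_1}\colon X\to\R^k$ has maximal rank $d$, and a $d$-dimensional subspace $E$ on which $U_{f_1}$ is injective. For $f\in f_1+E$ near $f_1$ we then have $X=E\oplus\ker U_f$.

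Let $0\ne w\in\ker U_f$. On $f+E+\R w$, the map $\Gamma$ has constant rank $d$ near $f$. Its level set through $f$ is therefore a $C^1$ curve tangent to $w$. The mode is constant on this curve, so $w'(M(f))=0$. It follows that there is a unique $v(f)\in E$ with
\[
(U_fh)^\top H_f^{-1}U_fv(f)=h'(M(f))\qquad\text{for all }h\in X:
\]
the equation has a unique solution for $h\in E$, and both sides vanish on $\ker U_f$. The vector field $v$ is continuous and nowhere zero. Peano's theorem yields a $C^1$ curve $\varphi_t$, $0\le t\le t_1$, in $f_1+E$ with $\dot\varphi_t=v(\varphi_t)$. Taking $h=\dot\varphi_t$ shows that $m(t)=M(\varphi_t)$ satisfies $\dot m(t)=-\dot\varphi_t'(m(t))/\varphi_t''(m(t))>0$. With $x_t=\Gamma(\varphi_t)$, the chain rule gives
\[
\frac{\mathrm d}{\mathrm dt}\,nS(x_t;h,\varphi_t,\dots,\varphi_t)=-h'(m(t))+n(n-1)S(x_t;h,\dot\varphi_t,\varphi_t,\dots,\varphi_t),
\]
where the last term is absent for $n=1$.

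Integrate this identity over $[0,t_1]$ with $h(y)=\chi((y-m(t_1))/\rho)$, where $\chi\in C^\infty_{[-1,1]}$ and $\chi(0)=1$. As $\rho\downarrow0$, all terms containing $S$ tend to zero by dominated convergence and \eqref{bound}. But the substitution $y=m(t)$ shows that $\int_0^{t_1}h'(m(t))\dd t\to1/\dot m(t_1)>0$, a contradiction.
\end{proof}

\section{Identifiability results}\label{sec:ident}
A functional $\Gamma\colon\F\to A$ is \emph{identifiable} if there is a function $v\colon A\times\R\to\R^k$, with $v(x,\cdot)$ integrable under every $f\in\F$, such that
\[
\int v(x,y)f(y)\dd y=0\quad\Longleftrightarrow\quad\Gamma(f)=x
\]
for all $x\in\Gamma(\F)$ and $f\in\F$. The definition for $n$ observations is analogous. Here the linear algebra used by \citet{DearbornFrongillo2020} suffices, once it is applied to the equation $f'(m_0)=0$ in place of the heights of bumps. Part (i) below answers their question about densities with one local maximum, and parts (i) and (ii) each extend the identifiability theorem of \citet{HMF2022}.

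\begin{theorem}\label{ident}
Let $\F$ be locally rich, and let $k,n\in\N$.
\begin{enumerate}[(i)]
\item The mode is not a function of any identifiable $\Gamma\colon\F\to\R^k$.
\item The mode is not identifiable with $n$ observations.
\item There is no measurable score $s\colon\R^k\times\R\to\R$, convex in its first argument, and no link $\psi$, such that for each $f\in\F$ the function $S(\cdot,f)$ has minimizers and $\psi$ maps all of them to $\mode(f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that, if $v\colon\R\to\R^k$ is integrable under $f_0$ and $\int vf_0=0$, then some density $f$ of the form \eqref{rich} has $\int vf=0$ and $\mode(f)\ne m_0$. Suppose not. If $g\in C_I^\infty$ and $\int vg=0$, then $f_0+tg$ has mode $m_0$ for small $t$, so $g'(m_0)=0$. Thus $g\mapsto g'(m_0)$ is a linear combination of the $k$ functionals $g\mapsto\int v_ig$. These are bounded with respect to $\|\cdot\|$, while $g\mapsto g'(m_0)$ is not, a contradiction.

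Applying this to $v(\Gamma(f_0),\cdot)$ proves (i). For (iii), restrict $\F$ to the densities \eqref{rich}, which have a common support, and let $x$ minimize $S(\cdot,f_0)$. \citet[Lemma~11]{FFW2021} show that, for a convex score and such a class, there is a $v\colon\R\to\R^k$ with $\int vf_0=0$ such that $x$ minimizes $S(\cdot,f)$ whenever $\int vf=0$. So $x$ is a minimizer for two densities with different modes.

For (ii), suppose that $v$ identifies the mode with $n$ observations. The polynomial $h\mapsto\int v(m_0,y)\prod_ih(y_i)\dd y$ is $\|\cdot\|$-continuous on $X$, and it vanishes on a neighbourhood of $f_0$ in the hyperplane $\{h'(m_0)=0\}$. It therefore vanishes on the whole hyperplane, which contains $Z_{m_0}$, and by \eqref{dense} on all of $X$. This is impossible, since $V_0$ contains functions whose mode differs from $m_0$.
\end{proof}

\end{document}
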